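\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{informal}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\M}{\mathcal{M}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\w}{\mathfrak{w}}
\newcommand{\E}{\mathop{\mathbb{E}}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\diag}{diag}

\title{All strategies for projection games are tracial\\ up to a logarithmic loss}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Culf~\cite{Cul26} showed that a strategy winning a projection game with probability $1-\varepsilon$ can be rounded to a tracial strategy winning with probability $1-O((L\varepsilon)^{1/4})$, where $L$ depends on the question distribution. We remove the requirement that the strategy be almost perfect. In the quantum and commuting-operator models, every strategy for a projection game that wins with probability $\omega$ yields a tracial strategy that wins with probability at least $\omega/(4\ln(e/\omega))$, whatever the size of the game. This is optimal up to a constant factor: we construct unique games with $N$ answers whose quantum value is at least $\ln N/(2N)$ and whose tracial value is at most $26/N$. For almost perfect strategies, the same rounding loses $O(\sqrt{\varepsilon}\log(1/\varepsilon))$, with no dependence on $L$. The method also applies to arbitrary games, and shows that the largest ratio between the entangled and tracial values of a game with $k$ answers is $\Theta(\log k)$.
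\end{abstract}

\section{Introduction}

A nonlocal game is played by two separated players, Alice and Bob, who each receive a question and win if their answers pass a known check. They may share any entangled state. However, many arguments about games apply only to \emph{tracial} strategies, whose answer probabilities have the form $\tau(A^i_aB^j_b)$ for projections in a von Neumann algebra with a tracial state $\tau$. In finite dimensions, these are mixtures of strategies that use maximally entangled states. It is therefore useful to know how much the players lose by restricting to them.

In a \emph{projection game}, each answer of Alice determines the answer that Bob must give. The class includes unique games and the constraint-variable games of constraint systems~\cite{CM14,CM24}, and it is closed under parallel repetition~\cite{DS14,DSV15}.

For almost perfect strategies, the loss is known to be small. This was shown for synchronous games by Vidick~\cite{Vid22} in finite dimensions, and by Marrakchi and de la Salle~\cite{MdlS23} and Lin~\cite{Lin23} in the commuting-operator model. Almost perfect finite-dimensional strategies for projection games are treated in~\cite[Section 4.2]{Vid22}, and for constraint system games in~\cite{Pad22}. The result closest to ours is due to Culf~\cite{Cul26}: in either model, a strategy winning a projection game with probability $1-\varepsilon$ gives a tracial strategy winning with probability $1-148(L\varepsilon)^{1/4}$. Here $1/L$ is the least nonzero probability of a question to Bob given the question to Alice, and Culf asks whether a dependence on $L$ is needed. For finite-dimensional strategies for binary linear games of bounded arity, Xu~\cite[Proposition 5.2]{Xu26} obtains the loss $O(\sqrt\varepsilon)$. Such results cannot hold for all games, since some games can be won perfectly, but not with maximally entangled states~\cite{Lal26,Man26}.

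These theorems say nothing about strategies that lose often. The bound of~\cite{Cul26} is positive only when $\varepsilon<148^{-4}/L$, whereas projection games are commonly used with a soundness error close to zero. For general winning probabilities, Junge and Palazuelos~\cite[Theorem 5.7]{JP11} showed that maximally entangled states lose at most a factor $O(\log d)$ against strategies of local dimension $d$. As the dimension is not bounded in terms of the game, this does not compare the values.

In this work, we determine the loss for projection games at every winning probability, up to a constant factor.

\begin{informal}[Theorems~\ref{thm:main} and~\ref{thm:example}, Corollary~\ref{cor:optimal}]
If a commuting-operator correlation wins a projection game with probability $\omega=1-\varepsilon\in(0,1)$, then some tracial correlation wins with probability at least
\[
\max\Big\{\frac{\omega}{4\ln(e/\omega)},\ 1-2\sqrt{\varepsilon}\ln(e/\varepsilon)\Big\}.
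\]
It can be taken finite-dimensional when the given correlation is quantum. Conversely, for every $\omega\in(0,1)$ there is a unique game with quantum value at least $\omega$ and tracial value $O(\omega/\ln(e/\omega))$.
\end{informal}

The first bound and its optimality are our main contribution. The second bound always improves on that of~\cite{Cul26}, as $2\sqrt\varepsilon\ln(e/\varepsilon)\leq4\varepsilon^{1/4}$, and it shows that the dependence on $L$ is unnecessary. Both come from a single inequality. If the tracial strategy may use POVMs, its winning probability $\alpha$ satisfies
\[
\omega\leq\alpha\ln(e/\alpha).
\]
A version of this inequality holds for every nonlocal game. It implies that tracial strategies are optimal within a factor $2+4\ln k$ for games with $k$ answers, and our example shows that this order is correct. For Bell functionals with signed coefficients, by contrast, the gap can be polynomial in $k$~\cite{JP11,Reg12}.

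To prove the inequality, we cut the state at a spectral threshold, as in~\cite{Con76,Vid22,MdlS23}. We do not try to show that the new correlation is close to the old one. Instead, we write the winning probability exactly as an integral of interactions between two thresholds, and bound each interaction both by positivity and by an operator norm. The same balancing of two bounds across scales appears in Bilu and Linial's converse to the expander mixing lemma~\cite{BL06}. It replaces the quadratic loss of a Cheeger inequality, such as the one for classical projection games in~\cite{DS14}, by a logarithmic loss. We then make the measurements projective using the polar part of an operator-valued circular element. Rounding by Gaussian polar decompositions, with the resulting constant $(8/3\pi)^2$, goes back to Bandeira, Kennedy, and Singer~\cite{BKS16}; see also~\cite{KO25} on simulating POVMs up to a constant factor.

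Our example is the Khot--Vishnoi game~\cite{KV15,KRT10,BRSW12}, with a different noise rate on each coordinate. The rates match the Schmidt coefficients of an embezzling state~\cite{vDH03}, which collects a contribution from each of $\log N$ scales. We show that a tracial strategy collects only a constant in total, by a weighted level-two inequality for operator-valued functions. Regev~\cite{Reg12} used a level-one inequality in a similar way for signed functionals.

\paragraph{Outlook} We have not found the best constant in front of $\omega/\ln(e/\omega)$. We also make no claim that the factor $\ln(e/\varepsilon)$ in the almost perfect regime is needed. It disappears if POVMs are allowed (Corollary~\ref{cor:unsharp}) or if $L$ is bounded (Proposition~\ref{prop:boundedL}). Finally, our example has exponentially many questions. Do polynomially many suffice?

\paragraph{Outline} Sections~\ref{sec:prelim} and~\ref{sec:games} collect the background on von Neumann algebras and games. Section~\ref{sec:povm} proves the central inequality, and Section~\ref{sec:pvm} passes to projective measurements. Section~\ref{sec:worst} constructs the games showing optimality. Section~\ref{sec:app} gives consequences for constraint system games, oracularisations, and general games.

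\section{Mathematical preliminaries}\label{sec:prelim}

\subsection{Notation}

A \emph{POVM} is a finite family of positive operators with sum $1$, and a \emph{PVM} is a POVM of projections. A \emph{tracial algebra} $(\M,\tau)$ is a von Neumann algebra with a faithful normal tracial state, and $\|x\|_2^2=\tau(x^*x)$. A function $F:\{\pm1\}^N\to\M$ has a Fourier expansion $F(z)=\sum_{S\subseteq[N]}\hat F(S)\prod_{r\in S}z_r$, with $\sum_S\|\hat F(S)\|_2^2=\E_z\|F(z)\|_2^2$. For $\gamma>0$, the function $x\mapsto x\ln(e\gamma/x)$, taken to be $0$ at $x=0$, is increasing and concave on $[0,\gamma]$.

\subsection{Noncommutative $L^p$ spaces}

We use Haagerup's spaces~\cite{Haa79,Ter81} with the conventions of~\cite{MdlS23}. A von Neumann algebra $\M$ lies in its \emph{core} $c(\M)$. The core carries a faithful normal semifinite trace $\tau$ and automorphisms $(\theta_s)_{s\in\R}$ that fix $\M$ and satisfy $\tau\circ\theta_s=e^{-s}\tau$. The space $L^p(\M)$ consists of the $\tau$-measurable operators $x$ with $\theta_s(x)=e^{-s/p}x$, and $L^1(\M)$ carries the Haagerup trace $\tr$. For positive $h\in L^1(\M)$ and $x,z\in L^2(\M)$, we have~\cite[Lemma 1.2]{MdlS23}
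\begin{equation}\label{eq:haagerup}
\tr(h)=\tau(\chi_{(1,\infty)}(h)),\qquad \tr(xz)=\tau(x^{-1}\chi_{(1,\infty)}(x)z).
\end{equation}
If $\M$ is finite-dimensional, then $c(\M)=L^\infty(\R)\otimes\M$, and the element of $L^1(\M)$ given by a density matrix $\rho$ is the function $t\mapsto e^t\rho$.

\subsection{Free probability}\label{sec:free}

We need the following standard facts~\cite{Shl99,MS17}. Let $(\mathcal B,\tau)$ be a tracial algebra. The free product $\mathcal N=\mathcal B*L(\F_{2n})$ with a free group factor contains a circular system $c_1,\ldots,c_n$ that is free from $\mathcal B$. The trace-preserving conditional expectation $\mathcal E:\mathcal N\to\mathcal B$ satisfies
\[
\mathcal E(c_abc_{a'}^*)=\mathcal E(c_a^*bc_{a'})=\delta_{a,a'}\tau(b),\qquad \mathcal E(c_abc_{a'})=0\qquad(b\in\mathcal B).
\]
Apply $\mathcal E$ entrywise to matrices. A self-adjoint $H\in M_2(\mathcal N)$ whose entries are sums of terms $bc_ab'$ and $bc_a^*b'$ is \emph{semicircular over $M_2(\mathcal B)$}, with covariance $\eta(b)=\mathcal E(HbH)$. That is, its $M_2(\mathcal B)$-valued moments are those of $\ell+\ell^*$ in the vacuum $\Omega$ of a Fock module, where
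\[
\ell^*b\ell=\eta(b),\qquad\ell^*b\Omega=0,\qquad\langle\Omega,b\Omega\rangle=b\qquad(b\in M_2(\mathcal B)).
\]

\section{Nonlocal games}\label{sec:games}

\begin{definition}
A \emph{nonlocal game} $G$ consists of finite question sets $I,J$, finite answer sets $A_i,B_j$, a distribution $\mu$ on $I\times J$, and a predicate $V(a,b|i,j)\in\{0,1\}$. A correlation $c$ wins with probability
\[
\w_G(c)=\E_{(i,j)\leftarrow\mu}\sum_{a,b}V(a,b|i,j)\,c(a,b|i,j).
\]
We call $G$ a \emph{projection game} if $V(a,b|i,j)=\delta_{b,p_{i,j}(a)}$ for some maps $p_{i,j}:A_i\to B_j$, and a \emph{unique game} if these maps are bijections.
\end{definition}

\begin{definition}
A correlation is \emph{commuting-operator} if $c(a,b|i,j)=\langle\psi|P^i_aQ^j_b|\psi\rangle$ for a unit vector $\psi$ and POVMs $P^i,Q^j$ with $[P^i_a,Q^j_b]=0$. It is \emph{quantum} if these can be chosen on the two factors of a finite-dimensional tensor product. It is \emph{unsharp tracial} if $c(a,b|i,j)=\tau(P^i_aQ^j_b)$ for POVMs in a tracial algebra, and \emph{tracial} if these are PVMs. The corresponding suprema of $\w_G$ are $\omega_{qc}(G)$, $\omega_q(G)$, $\omega^+_{tr}(G)$, and $\omega_{tr}(G)$. We write $\omega_{me}(G)$ for the supremum over tracial correlations with a finite-dimensional algebra.
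\end{definition}

Our tracial correlations are those of~\cite{Cul26}, since a normal trace is faithful on its support. Also, $\omega_{me}(G)$ is the value with maximally entangled states and projective measurements. We use the following standard form; see the proofs of~\cite[Theorem 2.1]{MdlS23} and~\cite[Section 5]{Cul26}. For every commuting-operator correlation $c$, there are a von Neumann algebra $\M$, a positive $h\in L^1(\M)$ with $\tr(h)=1$, and POVMs $P^i,Q^j$ in $\M$ such that
\begin{equation}\label{eq:standard}
c(a,b|i,j)=\tr(h^{1/2}P^i_ah^{1/2}Q^j_b).
\end{equation}
If $c$ is quantum, then $\M$ can be taken finite-dimensional.

The following parameter measures how far a game is from being a projection game.

\begin{definition}
The \emph{factorisation norm} $\gamma_2(V)$ of a real matrix $V$ is the minimum of $\max_{a,b}\|u_a\|\|v_b\|$ over real vectors with $V(a,b)=\langle u_a,v_b\rangle$. For a game, set $\gamma(G)=\E_{(i,j)\leftarrow\mu}\gamma_2(V(\cdot,\cdot|i,j))$.
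\end{definition}

If each row of a Boolean matrix has at most $d$ ones, then $\gamma_2\leq\sqrt d$: take the rows as the $u_a$ and the standard basis as the $v_b$. In particular, $\gamma(G)\leq1$ for projection games.

\begin{lemma}\label{lem:schur}
If $\{P_a\}$ and $\{Q_b\}$ are POVMs in a $C^*$-algebra, then for every $y$ in that algebra, $\|\sum_{a,b}V(a,b)P_ayQ_b\|\leq\gamma_2(V)\|y\|$.
\end{lemma}

\begin{proof}
Take an optimal factorisation and put $R_l=\sum_au_a(l)P_a$ and $S_l=\sum_bv_b(l)Q_b$. The sum equals $\sum_lR_lyS_l$, so its norm is at most $\|\sum_lR_l^2\|^{1/2}\|y\|\|\sum_lS_l^2\|^{1/2}$. Kadison's inequality gives $\sum_lR_l^2\leq\sum_a\|u_a\|^2P_a\leq\max_a\|u_a\|^2$, and likewise for the $S_l$.
\end{proof}

\section{Unsharp case}\label{sec:povm}

This section makes the state tracial, leaving the measurements as POVMs.

\begin{theorem}\label{thm:ineq}
Let $G$ be a nonlocal game, let $\gamma>0$ satisfy $\gamma\geq\gamma(G)$, and let $c$ be a commuting-operator correlation in the form~\eqref{eq:standard}. Put $q=\chi_{(1,\infty)}(h)$. Then $\hat c(a,b|i,j)=\tau(qP^i_aq\,qQ^j_bq)$ is an unsharp tracial correlation, and $\alpha=\w_G(\hat c)$ satisfies $\alpha\leq\gamma$ and
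\[
\w_G(c)\leq\alpha\ln(e\gamma/\alpha).
\]
If $\M$ is finite-dimensional, then $\hat c$ is finite-dimensional.
\end{theorem}

Write $q_s=\chi_{(e^s,\infty)}(h)$, so that $q=q_0$. Since $\theta_t(q_s)=q_{s+t}$, we have $\tau(q_s)=e^{-s}$ and
\begin{equation}\label{eq:scaling}
\tau(q_uxq_ty)=e^{-u}\tau(q_0xq_{t-u}y)\qquad(x,y\in\M).
\end{equation}
The proof rests on the following identity.

\begin{lemma}\label{lem:identity}
For all $x,y\in\M$,
\[
\tr(h^{1/2}xh^{1/2}y)=\frac14\int_\R e^{s/2}\,\tau(q_0xq_sy)\,ds.
\]
\end{lemma}

\begin{proof}
The integrand is bounded by $\|x\|\|y\|e^{-|s|/2}$, and both sides are bilinear. By polarisation we may take $y=x^*$. The integrand is then nonnegative; call its integral $\Lambda$. Let $z=xh^{1/2}x^*$, a positive element of $L^2(\M)$. From $h^{1/2}=\frac12\int_\R e^{t/2}q_t\,dt$, normality of $\tau$, and~\eqref{eq:scaling},
\[
\tau(q_uz)=\frac12\int_\R e^{t/2-u}\,\tau(q_0xq_{t-u}x^*)\,dt=\frac\Lambda2e^{-u/2}.
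\]
So the measure $S\mapsto\tau(\chi_S(h)z)$ on $(0,\infty)$ gives mass $\frac\Lambda2\lambda^{-1/2}$ to $(\lambda,\infty)$, and it has density $\frac\Lambda4\lambda^{-3/2}$. By~\eqref{eq:haagerup},
\[
\tr(h^{1/2}z)=\tau(h^{-1/2}q_0z)=\frac\Lambda4\int_1^\infty\lambda^{-2}\,d\lambda=\frac\Lambda4.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ineq}]
As $\tau(q)=1$, the corner $qc(\M)q$ is a tracial algebra, and the compressed measurements are POVMs in it. If $\M$ is finite-dimensional, then $q$ is the step function $t\mapsto\chi_{(e^{-t},\infty)}(\rho)$, so they generate a finite-dimensional algebra.

For $y\in c(\M)$, define
\[
W(y)=\E_{(i,j)\leftarrow\mu}\sum_{a,b}V(a,b|i,j)\,P^i_a\,y\,Q^j_b.
\]
By Lemma~\ref{lem:schur}, $\|W(y)\|\leq\gamma\|y\|$. On elements with $\tau(y^*y)<\infty$, the sesquilinear form $\langle y,y'\rangle_W=\tau(y^*W(y'))$ is positive semidefinite, because $\tau(y^*PyQ)=\tau(|P^{1/2}yQ^{1/2}|^2)$ for positive $P,Q$. We have $\langle q_0,q_0\rangle_W=\alpha$, and hence $\langle q_s,q_s\rangle_W=e^{-s}\alpha$ by~\eqref{eq:scaling}.

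Set $\kappa(s)=e^{s/2}\langle q_0,q_s\rangle_W$. Lemma~\ref{lem:identity} gives $\w_G(c)=\frac14\int_\R\kappa(s)\,ds$. We bound $\kappa$ in two ways. First, Cauchy--Schwarz gives $|\kappa(s)|\leq\alpha$. Second, the form is Hermitian, so
\[
|\langle q_0,q_s\rangle_W|\leq\min\{\tau(q_0)\|W(q_s)\|,\ \tau(q_s)\|W(q_0)\|\}\leq\gamma\min\{1,e^{-s}\}.
\]
Thus $|\kappa(s)|\leq\gamma e^{-|s|/2}$, and in particular $\alpha=\kappa(0)\leq\gamma$. Therefore
\[
\w_G(c)\leq\frac14\int_\R\min\{\alpha,\gamma e^{-|s|/2}\}\,ds=\alpha\ln(\gamma/\alpha)+\alpha.\qedhere
\]
\end{proof}

\begin{corollary}\label{cor:unsharp}
In the setting of Theorem~\ref{thm:ineq}, if $\w_G(c)\geq\omega>0$, then $\alpha\geq\omega/(2\ln(e\gamma/\omega))$. If $G$ is a projection game and $\w_G(c)\geq1-\varepsilon$, then $\alpha\geq1-\sqrt{2\varepsilon}$.
\end{corollary}

\begin{proof}
The theorem gives $\omega\leq\gamma$, so $l=\ln(e\gamma/\omega)\geq1$. For $\alpha_0=\omega/(2l)$, we have $\alpha_0\ln(e\gamma/\alpha_0)=\omega(l+\ln2l)/(2l)<\omega$. Hence $\alpha\geq\alpha_0$ by monotonicity. For a projection game, take $\gamma=1$ and write $\alpha=1-\delta$. Then
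\[
\varepsilon\geq1-\alpha\ln(e/\alpha)=\sum_{n\geq2}\frac{\delta^n}{n(n-1)}\geq\frac{\delta^2}2.\qedhere
\]
\end{proof}

\section{Projective case}\label{sec:pvm}

We now prove the main rounding theorem. For projection games, it applies with $\gamma=1$.

\begin{theorem}\label{thm:main}
Let $G$ be a nonlocal game with $\gamma(G)\leq\gamma$, and let $c$ be a commuting-operator correlation.
\begin{enumerate}
\item If $\w_G(c)\geq\omega>0$, there is a tracial correlation $c'$ with $\w_G(c')\geq\omega/(4\ln(e\gamma/\omega))$.
\item If $G$ is a projection game and $\w_G(c)\geq1-\varepsilon$ with $0<\varepsilon<1$, there is a tracial correlation $c'$ with $\w_G(c')\geq1-2\sqrt\varepsilon\ln(e/\varepsilon)$.
\end{enumerate}
In both cases, $c'$ can be taken finite-dimensional if $c$ is quantum.
\end{theorem}

Our tool is that a POVM can be made projective, without losing traciality, after a specific classical noise is applied to its outcome. Let $\{P_a\}$ be a POVM in a tracial algebra. Discard its zero elements and put
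\[
t_a=\tau(P_a),\qquad K_P(a,a')=\frac{\tau(P_aP_{a'})}{t_a},\qquad g_n=\frac4{\pi^2}\Big(\frac1{2n+1}+\frac1{2n+3}\Big)^2\quad(n\geq0).
\]
Then $K_P$ is a Markov kernel with stationary distribution $t$. The proof below shows that $\sum_ng_n=1$. We also have
\begin{equation}\label{eq:g}
g_0^2=\Big(\frac8{3\pi}\Big)^4>\frac12,\qquad g_n\leq\frac{16}{\pi^2(2n+1)^2}\leq\frac4{\pi^2n(n+1)}\quad(n\geq1).
\end{equation}

\begin{lemma}\label{lem:dilation}
There are a tracial algebra $\mathcal N\supseteq\M$, whose trace extends $\tau$, and a PVM $\{p_a\}\subseteq\mathcal N$ such that for all $x\in\M$,
\[
\tau(p_ax)=\sum_{n\geq0}g_n\sum_{a'}K_P^n(a',a)\,\tau(P_{a'}x).
\]
\end{lemma}

\begin{proof}
Let $\mathcal B$ be the tensor product of $\M$ with the abelian algebra spanned by a PVM $\{e_a\}$ with $\tau(e_a)=t_a$. Adjoin a circular system $\{c_a\}$ as in Section~\ref{sec:free} to get $\mathcal N$, and set
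\[
Y=\sum_at_a^{-1/2}P_a^{1/2}c_ae_a,\qquad H=\begin{pmatrix}0&Y\\Y^*&0\end{pmatrix}.
\]
The covariance of $H$ is $\eta(b)=\diag(\Phi(b_{22}),\Psi(b_{11}))$, where
\[
\Phi(b)=\mathcal E(YbY^*)=\sum_a\frac{\tau(e_ab)}{t_a}P_a,\qquad\Psi(b)=\mathcal E(Y^*bY)=\sum_a\frac{\tau(P_ab)}{t_a}e_a.
\]
Both maps are unital, so $\ell^*\ell=\eta(1)=1$ in the Fock model. Let $U_m$ be the Chebyshev polynomials, defined by $U_0=1$, $U_1(x)=x$, and $U_{m+1}=xU_m-U_{m-1}$. Induction gives $U_m(\ell+\ell^*)\Omega=\ell^m\Omega$, and so
\begin{equation}\label{eq:cheb}
\mathcal E\big(U_m(H)\,b\,U_{m'}(H)\big)=\langle\ell^m\Omega,b\,\ell^{m'}\Omega\rangle=\delta_{m,m'}\,\eta^m(b).
\end{equation}
Taking $b=1$ shows that $H$ has the semicircle distribution on $[-2,2]$, for which the $U_m$ form an orthonormal basis. This distribution has no atom at $0$, so $\sgn(H)$ is a self-adjoint unitary. Like $H$, it anticommutes with $\diag(1,-1)$. It is therefore off-diagonal, and its upper right entry $u$ is unitary. Define $p_a=ue_au^*$.

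Since $U_m(2\cos\phi)=\sin((m+1)\phi)/\sin\phi$, the coefficient of $U_m$ in the expansion of $\sgn$ is zero for even $m$. For odd $m$, it is
\[
\frac4\pi\int_0^{\pi/2}\sin((m+1)\phi)\sin\phi\,d\phi=\pm\frac2\pi\Big(\frac1m+\frac1{m+2}\Big).
\]
Its square is $g_n$ when $m=2n+1$, so $\sum_ng_n=1$ by Parseval's identity. The expansion converges in $2$-norm, and~\eqref{eq:cheb} gives
\[
\mathcal E\big(\sgn(H)\,b\,\sgn(H)\big)=\sum_ng_n\,\eta^{2n+1}(b).
\]
With $b=\diag(0,e_a)$, this reads $\mathcal E(p_a)=\sum_ng_n\Phi(\Psi\Phi)^n(e_a)$. The claim follows because $\Phi(e_a)=P_a$ and $\Psi\Phi(e_a)=\sum_{a'}K_P(a',a)e_{a'}$.
\end{proof}

\begin{proposition}\label{prop:noise}
Let $\hat c$ be an unsharp tracial correlation. Suppose that each player, after measuring a POVM $P$, independently draws $n$ with probability $g_n$ and applies $n$ steps of $K_P$ to the outcome. The resulting correlation $c'$ is tracial, and $\w_G(c')\geq g_0^2\,\w_G(\hat c)$ for every game $G$. If $\hat c$ is finite-dimensional, then $c'$ is a limit of finite-dimensional tracial correlations.
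\end{proposition}

\begin{proof}
Apply Lemma~\ref{lem:dilation} to the POVMs one at a time, each time in the algebra containing all the current measurements. Each application adds the stated noise on one question and changes nothing else. So $c'$ is tracial. With probability $g_0^2$ neither player takes a step, which gives $c'\geq g_0^2\hat c$ entrywise.

Starting from a finite-dimensional algebra, we have only taken tensor products with finite-dimensional abelian algebras and free products with free group factors. Both operations preserve embeddability in a tracial ultraproduct of matrix algebras~\cite{Voi98}. PVMs in such an ultraproduct lift to PVMs of matrices~\cite{KPS18}, which gives the last claim.
\end{proof}

For POVMs $R,R'$ with the same outcomes, write $\Delta(R,R')=1-\sum_b\tau(R_bR'_b)$. This does not increase when outcomes are merged, and
\begin{equation}\label{eq:Delta}
2\Delta(R,R')=\sum_b\|R_b-R'_b\|_2^2+\Delta(R,R)+\Delta(R',R').
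\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $\hat c$ and $\alpha$ from Theorem~\ref{thm:ineq}, and $c'$ from Proposition~\ref{prop:noise}. We show that $c'$ satisfies both bounds with strict inequality. The finite-dimensional statements then follow by approximation.

For the first bound, $\w_G(c')>\alpha/2$ by~\eqref{eq:g}, and Corollary~\ref{cor:unsharp} applies.

For the second, we may assume $\varepsilon\leq\frac12$, as the bound is negative otherwise. Let $\hat P^i,\hat Q^j$ be the POVMs of $\hat c$, and let $\hat P^{i,j}_b=\sum_{a\in p_{i,j}^{-1}(b)}\hat P^i_a$. On questions $(i,j)$, the correlation $\hat c$ loses with probability $\delta_{i,j}=\Delta(\hat P^{i,j},\hat Q^j)$. The mean of $\delta_{i,j}$ is $\delta=1-\alpha\leq\sqrt{2\varepsilon}$.

Fix $(i,j)$, and put $\beta=\Delta(\hat P^{i,j},\hat P^{i,j})$ and $\beta'=\Delta(\hat Q^j,\hat Q^j)$. By~\eqref{eq:Delta}, $\beta+\beta'\leq2\delta_{i,j}$. Alice's initial outcome has the stationary distribution of her chain. Each step therefore changes $p_{i,j}(a)$ with probability
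\[
\sum_{a,a':\,p_{i,j}(a)\neq p_{i,j}(a')}\tau(\hat P^i_a\hat P^i_{a'})=\beta.
\]
Let $f(x)=x\ln(e/x)$. By a union bound and~\eqref{eq:g}, her noise changes $p_{i,j}(a)$ with probability at most
\[
\sum_{n\geq1}g_n\min\{1,n\beta\}\leq\frac4{\pi^2}\int_1^\infty\frac{\min\{1,x\beta\}}{x^2}\,dx=\frac4{\pi^2}f(\beta).
\]
Likewise, Bob's noise changes his answer with probability at most $\frac4{\pi^2}f(\beta')$. Since $f$ is concave and increasing on $[0,1]$, averaging over the questions gives
\[
1-\w_G(c')\leq\delta+\frac8{\pi^2}f(\delta)\leq2f(\sqrt{2\varepsilon}).
\]
Finally, $\ln(e/\sqrt{2\varepsilon})\leq\frac23\ln(e/\varepsilon)$ and $\frac43\sqrt2<2$.
\end{proof}

For completeness, we note that the logarithm in the second bound can be traded for $\sqrt L$, where $L=\max\{1/\mu(j|i):\mu(i,j)>0\}$. This is the argument of~\cite{Cul26} with Theorem~\ref{thm:ineq} as its rounding step.

\begin{proposition}\label{prop:boundedL}
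Part 2 of Theorem~\ref{thm:main} also holds with the bound $1-77\sqrt{L\varepsilon}$.
\end{proposition}

\begin{proof}
In~\eqref{eq:standard}, first merge any answers of Alice that have the same image under every $p_{i,j}$ with $\mu(i,j)>0$. This preserves the winning probability. Draw $(i,j)\leftarrow\mu$, and then $(a,a')$ with probability $\tr(h^{1/2}P^i_ah^{1/2}P^i_{a'})$. Cauchy--Schwarz for the positive form $\tr(h^{1/2}x^*h^{1/2}y)$ gives $\Pr[p_{i,j}(a)=p_{i,j}(a')]\geq(1-\varepsilon)^2$. A union bound over $j$ then gives $\Pr[a\neq a']\leq2L\varepsilon$. Apply Corollary~\ref{cor:unsharp} to the game in which both players receive $i$ and must agree. Since $q$ depends only on $h$, we get $\E_i\Delta(\hat P^i,\hat P^i)\leq2\sqrt{L\varepsilon}$.

By de la Salle's theorem~\cite{dlS22}, each POVM $R$ has a PVM $r$ in the same algebra with $\sum_b\|R_b-r_b\|_2^2\leq9\Delta(R,R)$, and hence $\Delta(r,R)\leq5\Delta(R,R)$. Let $r^i$ and $r^j$ be these PVMs for $\hat P^i$ and $\hat Q^j$. By~\eqref{eq:Delta} and the triangle inequality, they lose on $(i,j)$ with probability at most
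\[
3\big(\Delta(r^i,\hat P^i)+\delta_{i,j}+\Delta(\hat Q^j,r^j)\big)\leq15\Delta(\hat P^i,\hat P^i)+33\delta_{i,j}.
\]
The mean of the right-hand side is at most $30\sqrt{L\varepsilon}+33\sqrt{2\varepsilon}\leq77\sqrt{L\varepsilon}$.
\end{proof}

\section{Worst case}\label{sec:worst}

Here we show that the logarithmic loss in part 1 of Theorem~\ref{thm:main} is necessary. This remains so if the tracial strategy may use POVMs and an infinite-dimensional algebra.

\begin{theorem}\label{thm:example}
For every power of two $N\geq4$, there is a unique game $G_N$ with $N$ answers per player such that
\[
\omega_q(G_N)\geq\frac{\ln N}{2N}\qquad\text{and}\qquad\omega^+_{tr}(G_N)\leq\frac{26}N.
\]
\end{theorem}

Throughout this section, $\rho_r=(r+\sqrt N)^{-1/2}$ for $r\in[N]$. We use three properties of these numbers:
\begin{equation}\label{eq:rho}
\rho_r\leq N^{-1/4},\qquad\rho_s\sum_{r\leq s}\rho_r\leq2,\qquad\sum_r\rho_r^2\geq\ln\frac{N+1+\sqrt N}{1+\sqrt N}\geq\frac{\ln N}2.
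\end{equation}
The upper bound in the theorem comes from the next lemma.

\begin{lemma}\label{lem:leveltwo}
Let $(\M,\tau)$ be a tracial algebra, and let $F:\{\pm1\}^N\to\M$ take positive values, with $\E_zF(z)=1$ and $\E_z\tau(F(z)^2)\leq N$. Then
\[
\Sigma:=\sum_{r<s}\rho_r\rho_s\|\hat F(\{r,s\})\|_2^2\leq22.
\]
\end{lemma}

\begin{proof}
Put $T_{rs}=\hat F(\{r,s\})$ for $r\neq s$, and $T_{rr}=0$. These elements are self-adjoint. Let $x=\sum_{r<s}\rho_r\rho_sT_{rs}^2$, so that $\tau(x)=\Sigma$. Fix $\xi>0$ and let $w=(x+\xi)^{-1/2}$. For a two-element set $e=\{r,s\}$, define $X_e=\rho_r\rho_swT_{rs}$, and set $X(z)=\sum_{r<s}z_rz_sX_{\{r,s\}}$.

We have $\E[XF]=wx$. Expanding $\E[(X-wx)F(X-wx)^*]\geq0$ and using $\E F=1$, we get $\E[XFX^*]\geq wx^2w\geq x-\xi$. Taking traces,
\begin{equation}\label{eq:three}
\Sigma-\xi\leq\sum_{e,f}\tau\big(X_e\,\hat F(e\triangle f)\,X_f^*\big).
\end{equation}
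We split the sum according to $|e\cap f|$.

\emph{Equal pairs.} By~\eqref{eq:rho}, the element $D=\sum_eX_eX_e^*$ satisfies $D\leq N^{-1/2}wxw\leq N^{-1/2}$. The terms with $e=f$ contribute $\tau(D)\leq\frac12$.

\emph{Disjoint pairs.} Each four-element set is $e\cup f$ for six ordered pairs $(e,f)$. By Cauchy--Schwarz and Parseval's identity, these terms contribute at most
\[
\Big(\sum_{e,f}\|X_f^*X_e\|_2^2\Big)^{1/2}\Big(6\sum_{|S|=4}\|\hat F(S)\|_2^2\Big)^{1/2}\leq\tau(D^2)^{1/2}\sqrt{6N}\leq\sqrt6.
\]

\emph{Pairs sharing one element.} Equip $M_N(\M)$ with the unnormalised trace $\tilde\tau=\Tr\otimes\tau$. Let $R$ be the matrix with entries $\sqrt{\rho_r\rho_s}\,T_{rs}$, so that $\tilde\tau(R^2)=2\Sigma$. Let $Z_r$ be the $r$th row of $R$ multiplied on the left by $w$, and put $y_r=Z_r^*Z_r\in M_N(\M)$. The terms in question sum to
\[
\sum_{r,s,t}\rho_r^2\rho_s\rho_t\,\tau(wT_{rs}T_{st}T_{tr}w)=\sum_r\rho_r\,\tau(Z_rRZ_r^*)=\tilde\tau(R\zeta),\qquad\text{where }\zeta=\sum_r\rho_ry_r.
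\]
Now $Z_rZ_r^*\leq wxw\leq1$ and $\sum_rZ_rZ_r^*=2wxw\leq2$. Hence $0\leq y_r\leq1$ and $\sum_r\tilde\tau(y_r)\leq2$. Using $\tilde\tau(y_ry_s)\leq\tilde\tau(y_s)$ and~\eqref{eq:rho},
\[
\tilde\tau(\zeta^2)\leq2\sum_s\tilde\tau(y_s)\,\rho_s\sum_{r\leq s}\rho_r\leq8.
\]
By Cauchy--Schwarz, these terms contribute at most $4\sqrt\Sigma$.

Letting $\xi\to0$ in~\eqref{eq:three}, we obtain $\Sigma\leq3+4\sqrt\Sigma$. So $\Sigma\leq(2+\sqrt7)^2<22$.
\end{proof}

We now define the game. Let $\F$ be the field with $N$ elements, identified with $[N]$ in any way, and let $\chi:\F\to\{\pm1\}$ be a nontrivial additive character. The strings $\mathbf h_a=(\chi(ar))_{r\in\F}$, for $a\in\F$, are pairwise orthogonal. They form a subgroup of $\{\pm1\}^N$ under the entrywise product, with $\mathbf h_a\mathbf h_b=\mathbf h_{a+b}$. Fix a set $\mathcal C$ of coset representatives. The referee of $G_N$ proceeds as follows.
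\begin{enumerate}
\item Sample $x\in\mathcal C$ uniformly. Sample independent signs $\nu'_r$ with mean $\rho_r$ and a uniform sign $\sigma$, and set $\nu=\sigma\nu'\in\{\pm1\}^N$.
\item Write $x\nu=y\mathbf h_t$ with $y\in\mathcal C$ and $t\in\F$. Sample $(u,v)\in\F^4\times\F^4$ uniformly subject to $u\cdot v=t$.
\item Send $(x,u)$ to Alice and $(y,v)$ to Bob. Accept answers $a,b\in\F$ if $b=a+u\cdot v$.
\end{enumerate}
This is a unique game, and the players win exactly when $y\mathbf h_b=x\mathbf h_a\nu$. The vectors $u,v$ serve only to make the predicate a function of the questions while hiding $t$ from each player.

\begin{proof}[Proof of Theorem~\ref{thm:example}]
For the quantum bound, let the players share $\sum_r\lambda_r|r\rangle|r\rangle$ with $\lambda=\rho/\|\rho\|$, where $\|\cdot\|$ is the Euclidean norm. They measure in the orthonormal bases $\{x\mathbf h_a/\sqrt N\}_a$ and $\{y\mathbf h_b/\sqrt N\}_b$. Given $x$ and $\nu$, each of the $N$ winning pairs of answers has amplitude $\frac1N\sum_r\lambda_r\nu_r$. So they win with probability
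\[
\frac1N\E\Big(\sum_r\lambda_r\nu'_r\Big)^2\geq\frac1N\Big(\sum_r\lambda_r\rho_r\Big)^2=\frac{\|\rho\|^2}N\geq\frac{\ln N}{2N}.
\]

For the tracial bound, let $P^{x,u}$ and $Q^{y,v}$ be POVMs in a tracial algebra. Let $P^x$ and $Q^y$ be their averages over uniform $u$ and $v$. Fix $x,y,t$ and put $\Gamma(u,v)=\sum_a\tau(P^{x,u}_aQ^{y,v}_{a+t})$. This is the inner product of a vector depending only on $u$ with a vector depending only on $v$, both of norm at most $1$. For $s\in\F\setminus\{0\}$, the $N^4\times N^4$ matrix $(\chi(s\,u\cdot v))_{u,v}$ has orthogonal rows, and so has norm $N^2$. Thus $|\E_{u,v}\chi(s\,u\cdot v)\Gamma(u,v)|\leq N^{-2}$ for independent uniform $u,v$. Now use $N\cdot1_{u\cdot v=t}=\sum_s\chi(s(u\cdot v-t))$ and $N\Pr[u\cdot v=t]\geq1-N^{-4}$. Conditioned on $x,y,t$, the winning probability is at most
\begin{equation}\label{eq:hide}
\frac1{1-N^{-4}}\Big(\sum_a\tau(P^x_aQ^y_{a+t})+\frac1N\Big).
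\end{equation}

Define $F,F':\{\pm1\}^N\to\M$ by $F(x\mathbf h_a)=NP^x_a$ and $F'(y\mathbf h_b)=NQ^y_b$. Each has mean $1$ and takes values between $0$ and $N$, so each satisfies the hypotheses of Lemma~\ref{lem:leveltwo}. With $z$ uniform and independent of $\nu$,
\[
N\E_{x,\nu}\sum_a\tau(P^x_aQ^y_{a+t})=\E_{z,\nu}\tau\big(F(z)F'(z\nu)\big)=\sum_{|S|\text{ even}}\tau\big(\hat F(S)\hat F'(S)\big)\prod_{r\in S}\rho_r,
\]
where the sign $\sigma$ has removed the odd sets. The empty set contributes $1$. The sets of size two contribute at most $22$, by Cauchy--Schwarz and Lemma~\ref{lem:leveltwo}. For $|S|\geq4$ we have $\prod_{r\in S}\rho_r\leq1/N$, so these sets contribute at most $1$ by Cauchy--Schwarz and Parseval's identity. Averaging~\eqref{eq:hide} bounds the winning probability by $25/(N(1-N^{-4}))\leq26/N$.
\end{proof}

\begin{corollary}\label{cor:optimal}
For every $\omega\in(0,1)$, there is a unique game $G$ with $\omega_q(G)\geq\omega$ and $\omega^+_{tr}(G)\leq104\,\omega/\ln(1/\omega)$. Consequently, the infimum of $\omega_{tr}(G)$ over projection games with $\omega_{qc}(G)\geq\omega$ is $\Theta(\omega/\ln(e/\omega))$, uniformly in $\omega\in(0,1)$. The same holds for $\omega_{me}$ and $\omega_q$.
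\end{corollary}

\begin{proof}
If $\omega>\frac16$, the upper bound exceeds $1$ and a trivial game works. Otherwise, let $N\geq4$ be the largest power of two with $\ln N/(2N)\geq\omega$. Then $\ln(2N)/(4N)<\omega$, which also gives $2N>1/\omega$. So $26/N<104\,\omega/\ln(2N)<104\,\omega/\ln(1/\omega)$. The matching lower bound is Theorem~\ref{thm:main}, and for $\omega>\frac16$ it is already a positive constant.
\end{proof}

\section{Applications}\label{sec:app}

\subsection{Constraint system games and oracularisations}

In a constraint-variable game, Alice assigns values to the variables of a constraint and Bob assigns a value to one of them. In an oracularisation, Alice answers both questions of another game and Bob answers one of them. In both cases, each answer of Alice has at most one correct reply, so $\gamma(G)\leq1$. A soundness bound proved only for traces, as in the weighted algebra formalism of~\cite{CM24}, therefore transfers to all strategies even when it is close to zero.

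\begin{corollary}
Let $G$ be a constraint-variable game, an oracularisation, or any other game with $\gamma(G)\leq1$. If $\omega_{tr}(G)\leq s$ with $0<s\leq\frac12$, then $\omega_{qc}(G)\leq2s\ln(e/(2s))$. The same holds for $\omega_{me}$ and $\omega_q$.
\end{corollary}

\begin{proof}
Proposition~\ref{prop:noise} gives $\alpha\leq2s$ in Theorem~\ref{thm:ineq}.
\end{proof}

\subsection{General games}

\begin{corollary}\label{cor:general}
If every answer set of a nonlocal game $G$ has at most $k$ elements, then
\[
\omega_{qc}(G)\leq(2+4\ln k)\,\omega_{tr}(G)\qquad\text{and}\qquad\omega_q(G)\leq(2+4\ln k)\,\omega_{me}(G).
\]
For $k\geq4$, there are unique games for which both ratios are at least $\frac1{52}\ln(k/2)$.
\end{corollary}

\begin{proof}
Let $\beta=\omega^+_{tr}(G)$, which we may assume is positive. The factorisation norm of a Boolean matrix is at most its number of ones. Answering uniformly at random is an unsharp tracial strategy, so
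\[
\gamma(G)\leq\E_{(i,j)\leftarrow\mu}\sum_{a,b}V(a,b|i,j)\leq k^2\beta.
\]
Theorem~\ref{thm:ineq} with $\gamma=k^2\beta$ and $\alpha\leq\beta$ gives $\omega_{qc}(G)\leq\beta(1+2\ln k)$. Proposition~\ref{prop:noise} gives $\beta\leq2\omega_{tr}(G)$. The same argument applies with all correlations finite-dimensional. For the last claim, take $G_N$ with $N$ the largest power of two not exceeding $k$.
\end{proof}

In particular, tracial strategies determine the rate of parallel repetition of every game.

\begin{corollary}
For every nonlocal game $G$, its $n$-fold parallel repetitions $G^n$ satisfy
\[
\lim_n\omega_{qc}(G^n)^{1/n}=\lim_n\omega_{tr}(G^n)^{1/n}\qquad\text{and}\qquad\lim_n\omega_q(G^n)^{1/n}=\lim_n\omega_{me}(G^n)^{1/n}.
\]
\end{corollary}

\begin{proof}
The limits exist because all four values are supermultiplicative. Tracial correlations are commuting-operator correlations, and finite-dimensional ones are quantum. Since $G^n$ has at most $k^n$ answers, Corollary~\ref{cor:general} bounds both ratios by $2+4n\ln k$.
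\end{proof}

\end{document}
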